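# Channel-limited mutual friction and vortex Hall angle in a strongly interacting Fermi superfluid

Claude

*Autonomous unpublished manuscript*

## Abstract

The mutual friction coefficients of the unitary Fermi superfluid were recently measured and interpreted with a weak-coupling model containing a fitted core relaxation time. Here we derive constraints on these coefficients that hold at any coupling and for any core spectrum. If only a finite number of partial waves reach the core, the second law confines its complex friction coefficient to a disk of explicit radius, and the bound is sharp. For dilute quasiparticles, we also prove that the transverse forces on two different cores agree to within a fixed multiple of their summed drags. For a uniform gas at the central density of the experiment, at $T=0.36\,T_c$, quasiparticle scattering from the core gives a vortex Hall angle with $\tan\Theta_H\gtrsim780$, whereas the reported values do not exceed about 40. No choice of relaxation time removes this difference. For the harmonically confined gas, we show within the local density approximation that the ends of the vortex line dominate at low temperature. Both coefficients then scale as $T^{5/2}$ instead of being thermally activated.

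## Introduction

A vortex moving through a superfluid exchanges momentum with the thermal excitations [1,2]. The exchange is described by a dissipative coefficient $\alpha$ and a reactive coefficient $\alpha'$. They define the vortex Hall angle, $\tan\Theta_H=(1-\alpha')/\alpha$, which also decides whether superfluid turbulence can develop [3].

In a Fermi superfluid with gap $\Delta$, the vortex core contains Caroli–de Gennes–Matricon (CdGM) levels with spacing $\hbar\omega_0$ [4]. Kopnin's theory [5] lets them relax to the normal fluid in a time $\tau$, and gives

$$
\alpha=\frac{\rho_s/\rho}{\omega_0\tau\,\tanh(\Delta/2k_BT)},\qquad \alpha'=1-\omega_0\tau\,\alpha ,\tag{1}
$$

so that $\tan\Theta_H=\omega_0\tau$. Here $\rho=\rho_s+\rho_n$ is the mass density. The theory assumes a dense CdGM spectrum and takes $\tau$ as an input.

Grani *et al.* [6] measured both coefficients in the unitary Fermi gas (UFG), where the spectrum is sparse. They found $\tan\Theta_H\sim10$–$40$ for $T/T_c=0.3$–$0.6$. After adjusting the prefactor of $\tau$, they obtained agreement with Eq. (1) and attributed the friction to the CdGM states.

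Elastic scattering by a vortex is well understood [7,8], and vortex dynamics in the UFG has been simulated with density functionals [6,9]. Recent work addresses collisions within quantum-limited cores [10] and gives first-principles friction coefficients for dilute bosons [11]. To our knowledge, no general constraint has been available for an inelastic core at strong coupling.

In this work, we obtain such constraints by counting the channels through which the core exchanges momentum with the normal fluid. The closest precedents are Hall and Vinen's description of roton drag by a collision diameter [1] and Sharvin's contact resistance [12]. Our inequalities cover both force components and need no model of the core. We compare them with the measurements, and then use them to derive the low-temperature law in the experimental trap. All results are analytical.

## Theoretical Framework

We consider a straight vortex with circulation $\kappa=h/2m$, in a gas of density $n=\rho/m$. We write in-plane vectors as complex numbers. Let $w=v_n-v_L$ be the velocity of the normal fluid relative to the vortex. The normal fluid exerts a force $F_N=Zw$ per unit length, where $Z=D+iD'$ combines the drag and the transverse force. Balancing it against the Magnus force gives [2]

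$$
1-\alpha'-i\alpha=\frac{\kappa\rho_s}{\kappa\rho_s+iZ}.\tag{2}
$$

We make three assumptions.

1. Far from the core, the excitations propagate freely. Those arriving are thermal, with drift velocity $v_n$.
2. The vortex is axisymmetric and reaches a steady state that responds linearly to $w$.
3. Partial waves with angular momentum $|l|>l_c$ do not couple to the internal states of the core. The superflow scatters them elastically.

The index $l$ is half-integer for gapped quasiparticles and integer for phonons. For $|l|\le l_c$, any process is allowed, including capture, re-emission and transitions between discrete CdGM levels. We relax the sharp cutoff in assumption 3 below.

The in-plane momentum couples $l$ only to $l\pm1$. The force is therefore a sum over *links* $(l,l+1)$. Exactly

$$N=2l_c+2$$

links contain a wave that reaches the core. We call their contribution $Z_c=D_c+iD_c'$ and write $Z=Z_c+Z_{\rm out}$. The remainder $Z_{\rm out}$ is independent of the core.

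The weight of one link is $\hbar n_*$, where

$$
n_*=\frac{g_s}{6\pi^2}\int_0^\infty dk\,k^3\left|\frac{df(E_k)}{dk}\right| .\tag{3}
$$

Here $E_k$ is the bulk dispersion, $g_s$ its degeneracy and $f$ the equilibrium occupation. For phonons, $n_*$ is their number density. For gapped quasiparticles at weak coupling, $n_*=2nf(\Delta)$. At unitarity, this value is an upper bound at the temperatures considered here (see Methods).

## Channel limit on the mutual friction

Our main result is that every core satisfying assumptions 1–3 obeys

$$
\boxed{\;\left|Z_c-N\hbar n_*\right|\le N\hbar n_*\;}\tag{4}
$$

(see Methods). In particular, $0\le D_c\le2N\hbar n_*$ and $|D_c'|\le N\hbar n_*$. If several kinds of excitation couple to the core, $Nn_*$ is summed over them. Every point of the boundary circle is attained by a scatterer satisfying the assumptions, so the bound cannot be improved without further input.

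Two more results hold for dilute gapped quasiparticles, which scatter one at a time from a core in equilibrium. The first removes the sharp cutoff. Let $\eta_l$ be the largest probability that wave $l$ is lost from coherent elastic scattering. Then

$$
|Z-Z_{\rm el}|\le3\hbar n_*\sum_l\eta_l ,\tag{5}
$$

where $Z_{\rm el}$ belongs to the purely elastic scatterer with the same scattering phases. For the inelastic drag, $\tfrac32\sum_l\eta_l$ thus plays the role of $N$.

The second concerns the transverse force. Any two cores with the same exterior satisfy

$$
|D_1'-D_2'|\le\cot\!\left(\frac{\pi}{2N}\right)\left(D_{c,1}+D_{c,2}\right),\tag{6}
$$

and the constant is optimal. To first order in the friction, this gives $|\alpha_1'-\alpha_2'|\le\cot(\pi/2N)(\alpha_1+\alpha_2)$. In Eq. (1), $\alpha'$ does not depend on core properties. Equation (6) extends this statement to arbitrary coupling, with an error controlled by the dissipation.

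We now turn to the Hall angle. Equation (1) assigns the whole drag to the core, so Eq. (4) requires

$$
\omega_0\tau+\frac1{\omega_0\tau}\;\ge\;\frac{\pi}{4N}\left(e^{\Delta/k_BT}-1\right).\tag{7}
$$

In $^3$He, where $N\sim10^3$, this is a weak restriction. In the UFG, the core size is only about $2k_F^{-1}$ [13]. We take $l_c=9/2$, or $N=11$, which covers about twice this radius. Since this value is an estimate, Table I also gives the smallest $N$ that would be compatible with $\tan\Theta_H=40$.

**Table I.** Equation (7) for a uniform UFG. The first two rows use the homogeneous parameters quoted in Ref. [6]. The last three use the mid-plane density of its trapped cloud.

| Uniform gas | $T/T_c$ | $\Delta/k_BT$ | Bound for $N=11$ | $N$ needed |
|---|---|---|---|---|
| Homogeneous | 0.36 | 7.68 | 154 | 43 |
| Homogeneous | 0.40 | 6.91 | 71 | 20 |
| Mid-plane | 0.36 | 9.30 | 780 | 215 |
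| Mid-plane | 0.40 | 8.37 | 308 | 85 |
| Mid-plane | 0.50 | 6.70 | 57 | 16 |

The data of Ref. [6] include $T/T_c=0.36(4)$. At this temperature and the mid-plane density, the product $\omega_0\tau$ in Eq. (1) must be about twenty times the largest reported value, or more. Scattering of gapped quasiparticles by the core can therefore supply at most about 5% of the measured drag. Closing the gap would take a core radius of order $100\,k_F^{-1}$, larger than the distance between the two vortices in the experiment. The discrepancy persists at the upper end of the temperature error bar.

Phonons do not appear to remove it. If they also couple to the core, Eq. (4) limits the core contribution to $\alpha$ to $0.0064$. The flow field adds an estimated drag below $\kappa\rho_n$ [7,8], giving $\alpha\lesssim0.008$ in total. The measured ratio is $\alpha/(1-\alpha')\gtrsim0.025$.

There is no conflict with the density-functional simulations of Ref. [6]. These have $\Delta/k_BT_c\simeq1.64$, so at $0.36\,T_c$ the right side of Eq. (7) is only about 7. At equal $T/T_c$, their Boltzmann factor $e^{-\Delta/k_BT}$ is about a hundred times that of the experimental mid-plane.

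A simple model shows how the limit is approached. Suppose the core absorbs the $N$ links and re-emits them with a drift $u$, taking up momentum at the rate $N\hbar n_*(w-u)$. Equating this to Kopnin's $\tau$-dependent force at drift $u$ gives Eq. (1) with the replacement

$$
\omega_0\tau\;\longrightarrow\;\omega_0\tau+\frac{\pi n}{Nn_*}\tanh\frac{\Delta}{2k_BT}.\tag{8}
$$

The added term acts as a contact resistance. In this model, however fast the core relaxes, the friction is limited by the supply of quasiparticles.

## Temperature dependence in the trapped gas

The experimental cloud is confined by $m\omega_z^2z^2/2$ along the vortex. The local gap decreases towards both ends of the line, so excitations remain abundant there even when the mid-plane is cold.

Scale invariance fixes the uniform coefficient to be $Z=\hbar\lambda^{-3}g(\mu/k_BT)$. Here $\lambda$ is the thermal wavelength and $g$ is a universal complex function, which vanishes in the normal phase, $\mu/k_BT<x_c\simeq2.5$ [14]. We keep the line straight and set $v_n=0$, as in Ref. [6]. In the local density approximation, the quantities integrated along the line obey

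$$
\frac{Z_{\rm col}}{\kappa\rho_{\rm col}}=\frac{1}{\pi^{3/2}}\left(\frac{T}{T_F}\right)^{2}I(X),\qquad I(X)=\int_{x_c}^{X}\frac{g(x)\,dx}{\sqrt{X-x}},\tag{9}
$$

where $T_F$ is the global Fermi temperature, $\mu_0$ the central chemical potential and $X=\mu_0/k_BT$.

Equation (4), together with the known flow-field force, implies that $g$ is integrable. It follows (see Methods) that at low temperature

$$
\alpha-i\alpha'\simeq\frac{1}{\pi^{3/2}\xi^{3/8}}\left(\frac{T}{T_F}\right)^{5/2}\int_{x_c}^\infty g(x)\,dx ,\tag{10}
$$

where $\xi\simeq0.37$ is the Bertsch parameter. Thus $\tan\Theta_H\propto T^{-5/2}$, and $\alpha'/\alpha$ tends to a universal constant. The friction comes from two layers at the ends of the line, with thickness proportional to $T$. A similar surface dominance is known in the thermodynamics of trapped condensates [15].

Between $0.3\,T_c$ and $0.6\,T_c$, Eq. (10) changes by a factor 5.7, while the mid-plane Boltzmann factor changes by about 270. The reported Hall tangents span a factor of about 4. This comparison is only indicative. In the experiment, $X\simeq4$–$9$ and the end layers are only a few inverse Fermi wave vectors thick, so corrections may be substantial. We have not calculated the amplitude in Eq. (10), and we do not claim that the ends account for all of the measured drag.

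Equation (9) is an Abel transform, with inverse

$$
g(x)=\frac1\pi\frac{d}{dx}\int_{x_c}^{x}\frac{I(X)\,dX}{\sqrt{x-X}} .\tag{11}
$$

Given the column superfluid density, a temperature scan in a thicker cloud therefore determines the friction of the uniform gas. This parallels the extraction of equations of state from trapped samples [16].

## Conclusions and Outlooks

We have derived sharp bounds on the core contribution to both mutual friction coefficients, without weak-coupling or relaxation-time approximations. The inequalities follow from the stated assumptions. Their numerical application also relies on an estimate of $N$ and on the reported temperatures. With these inputs, the Hall angle measured at low temperature cannot be the $\omega_0\tau$ of a vortex in the uniform superfluid, whose core friction must be much weaker. In the harmonic trap, the local density approximation gives a $T^{5/2}$ law set by the ends of the vortex.

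A direct test would be to replace the harmonic confinement by steep walls, which should reduce the end contribution at fixed central density. The proofs also carry over to two-dimensional Fermi superfluids, where vortices have now been created [17], with $n_*$ defined per unit area.

## Methods

We set $k_B=1$ and write $f'=df/dE$.

### Force in partial waves

We work in the frame of the vortex, with the superfluid at rest far away. At fixed spin and $k_z$, we divide each excitation band into pieces on which the energy is monotonic in the in-plane wave number. Each piece is a channel $a$, with wave number $k_a(E)$. Sums over $a$ include spin and $\int dk_z/2\pi$.

Let $|E,a,l\rangle$ depend on the direction $\varphi$ of the momentum as $e^{il\varphi}$. The operator $P=P_x+iP_y$ acts as

$$P|E,a,l\rangle=\hbar k_a|E,a,l+1\rangle .$$

Each mode carries a flux $dE/2\pi\hbar$. In terms of the incoming and outgoing occupation matrices, the force is

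$$F_N=\int\frac{dE}{2\pi\hbar}\,\mathrm{Tr}\,[P(\nu_{\rm in}-\nu_{\rm out})],$$

where the trace is summed link by link. For one elastic channel, this is the standard partial-wave formula, which includes the Iordanskii force [8].

To first order in the drift,

$$
\nu_{\rm in}=f-\tfrac12f'\,(\bar wP+wP^\dagger),\qquad \nu_{\rm out}=f-\tfrac12f'\,(\bar wY+wY^\dagger).\tag{12}
$$

The second equation defines $Y$. Stationarity makes $Y$ diagonal in energy, and axial symmetry makes it raise $l$ by one. Since $\mathrm{Tr}\,P^2=\mathrm{Tr}\,PY=0$, we obtain

$$
Z=\langle P-Y,P\rangle,\qquad \langle A,B\rangle=\frac1{4\pi\hbar}\int dE\,(-f')\,\mathrm{Tr}\,A^\dagger B .\tag{13}
$$

Different links are orthogonal in this inner product. For a branch with three-dimensional wave number $k$, we have $\int_{-k}^{k}(k^2-k_z^2)\,dk_z/2\pi=2k^3/3\pi$. The restriction $P_l$ of $P$ to one link therefore satisfies

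$$
\|P_l\|^2=\frac{\hbar}{4\pi}\int dE\,(-f')\sum_ak_a^2=\hbar n_* .\tag{14}
$$

On an outer link, $Y_l=S_{l+1}P_lS_l^\dagger$, with unitary scattering matrices $S_l(E)$. Then $\|Y_l\|=\|P_l\|$, and so $\mathrm{Re}\,Z_{\rm out}\ge0$.

### Proof of the channel limit

By assumption 3, the core and the waves with $|l|\le l_c+1$ form a system decoupled from all other waves. It contains exactly the $N$ inner links. Let $P_c$ and $Y_c$ be the restrictions of $P$ and $Y$ to them.

Let $J_E[\nu]$ be the flux of excitation energy in these waves. Let $J_S[\nu]$ be the entropy flux of an ideal gas with occupation matrix $\nu$, as used in quantum transport [18]. In a steady state, the core accumulates neither energy nor entropy. Exchanging atoms with the condensate transfers neither, because energies are measured from $\mu$. Hence

$$J_E[\nu_{\rm out}]=J_E[\nu_{\rm in}],\qquad J_S[\nu_{\rm out}]\ge J_S[\nu_{\rm in}].$$

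The inequality has two steps. The incoming gas is ideal, so by the second law the true outgoing entropy flux is at least $J_S[\nu_{\rm in}]$. The ideal gas maximizes the entropy at given $\nu$, so that flux is at most $J_S[\nu_{\rm out}]$.

It follows that

$$R[\nu]=\frac{J_E[\nu]-J_E[f]}{T}-\left(J_S[\nu]-J_S[f]\right)$$

satisfies $R[\nu_{\rm out}]\le R[\nu_{\rm in}]$. The functional $R$ is stationary at $\nu=f$. For each species, $f$ is a multiple of the identity on an energy shell, and $f(1\mp f)=-Tf'$ for fermions and bosons respectively. To second order,

$$R[\nu]=\int\frac{dE}{2\pi\hbar}\,\frac{\mathrm{Tr}\,(\nu-f)^2}{2T(-f')} .$$

Inserting Eq. (12) gives $R[\nu_{\rm in}]=|w|^2\|P_c\|^2/2T$ and $R[\nu_{\rm out}]=|w|^2\|Y_c\|^2/2T$. Therefore

$$\|Y_c\|^2\le\|P_c\|^2=N\hbar n_* .$$

By Eq. (13), $Z_c-N\hbar n_*=-\langle Y_c,P_c\rangle$. The Cauchy–Schwarz inequality now gives Eq. (4).

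For sharpness, take $S_l=e^{il\theta}$ for $|l|\le l_c+1$. Then $Z_c=N\hbar n_*(1-e^{-i\theta})$, which traces the whole circle.

### Partially transparent cores

For dilute quasiparticles, $-f'=f/T$. Let $\mathcal S_{s's}$ be the quasiparticle scattering amplitude accompanying a core transition $s\to s'$, and let $p_s$ be the thermal weights. We choose core states of definite energy, angular momentum and axial momentum.

The coherent elastic amplitude is $K_0=S=\sum_sp_s\mathcal S_{ss}$. Let $K_j$, with $j\ne0$, run over the operators $\sqrt{p_s}\,(\mathcal S_{s's}-\delta_{s's}S)$. Tracing out the core gives the operator sum [19]

$$
\nu_{\rm out}-f=\sum_jK_j(\nu_{\rm in}-f)K_j^\dagger,\qquad \sum_jK_j^\dagger K_j\le1,\qquad \sum_jK_jfK_j^\dagger\le f .\tag{15}
$$

The inequalities express conservation of probability and stationarity of equilibrium. They allow for capture and re-emission.

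With the notation $\mathrm{Sp}=(4\pi\hbar T)^{-1}\int dE\,\mathrm{Tr}$, we have

$$
\langle P,Y\rangle=\sum_j\mathrm{Sp}\left[(PK_jf^{1/2})^\dagger\,(K_jPf^{1/2})\right].\tag{16}
$$

Define $\eta_l=\sup_E\|1-S_l^\dagger S_l\|_{\rm op}$. By Cauchy–Schwarz and Eq. (15), the sum of the terms with $j\ne0$ has modulus at most

$$
\left\{\mathrm{Sp}\,[P^\dagger Pf(1-SS^\dagger)]\;\mathrm{Sp}\,[PP^\dagger f(1-S^\dagger S)]\right\}^{1/2}\le\hbar n_*\sum_l\eta_l .
$$

Next, write $S_l=U_l|S_l|$ with $U_l$ unitary, and let $Z_{\rm el}$ be the coefficient computed from $U_l$. We have $\|S_l-U_l\|_{\rm op}\le1-\sqrt{1-\eta_l}\le\eta_l$. Replacing $S$ by $U$ in the term $j=0$ therefore changes link $l$ by at most $(\eta_l+\eta_{l+1})\hbar n_*$. Adding the two estimates proves Eq. (5).

### Rigidity of the transverse force

We return to the sharp cutoff. Each $K_j$ shifts the energy and the angular momentum by fixed amounts. Let $K_j^{ba}(E,l)$ be its amplitude from $|E,a,l\rangle$ to channel $b$, and let $k_b$ be the outgoing wave number. Define vectors $\psi_l$ with components

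$$\psi_l(j,E,a,b)=\left(\frac{\hbar f(E)\,k_ak_b}{4\pi T}\right)^{1/2}K_j^{ba}(E,l).$$

Equation (16) then gives

$$\bar Z_c=N\hbar n_*-\sum_{l=-l_c-1}^{l_c}(\psi_l,\psi_{l+1}).$$

Using $k_ak_b\le(k_a^2+k_b^2)/2$ and the two inequalities in Eq. (15), we find $\sum_{|l|\le l_c}\|\psi_l\|^2\le(N-1)\hbar n_*$. Likewise, each end vector has squared norm at most $\hbar n_*$. Consequently,

$$
D_c\ge\tfrac12\sum_l\|\psi_{l+1}-\psi_l\|^2,\qquad D_c'=\mathrm{Im}\sum_l(\psi_l,\psi_{l+1}).\tag{17}
$$

The end vectors have only the component $j=0$ and depend only on the exterior. We may therefore join the chain of core 1 to the reversed chain of core 2. The result is a closed polygon with $2N$ vertices.

As in the discrete isoperimetric inequality [20], we expand the polygon in normalized Fourier modes $c_p$, with angles $\theta_p=\pi p/N$. Equation (17) becomes

$$
D_1'-D_2'=\sum_p\|c_p\|^2\sin\theta_p,\qquad D_{c,1}+D_{c,2}\ge\sum_p\|c_p\|^2(1-\cos\theta_p).
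$$

Since $|\sin\theta_p|\le\cot(\pi/2N)(1-\cos\theta_p)$ for every $p$, Eq. (6) follows. Equality holds for $S_l=e^{\pm i\pi(l+l_c+1)/N}$, which agree at both ends.

### Hall angle and numerical values

Substituting Eq. (1) into Eq. (2) gives

$$
Z=-i\kappa\left(\rho\tanh\frac{\Delta}{2T}-\rho_s\right)+Z_K,\qquad Z_K=\frac{\kappa\rho\tanh(\Delta/2T)}{\omega_0\tau-i}.
$$

We have $\kappa\rho=\pi\hbar n$. The conditions $\mathrm{Re}\,Z_K\le2N\hbar n_*$ and $n_*\le2nf(\Delta)$ then yield Eq. (7). In the contact model, $N\hbar n_*(w-u)=Z_Ku$ replaces $Z_K^{-1}$ by $Z_K^{-1}+(N\hbar n_*)^{-1}$, which is Eq. (8).

The comparison with experiment does not depend on Eq. (1). For $0\le\alpha'<1$, Eq. (2) alone implies $D\ge\kappa\rho_s/(\tan\Theta_H+\cot\Theta_H)$.

For the UFG, we use $E_k^2=\Delta^2+[\hbar^2(k^2-k_0^2)/2m]^2$, with $k_0\simeq0.92k_F$ [21] and $\Delta=0.47\varepsilon_F$ [6]. Here $\varepsilon_F$ is the local Fermi energy. Set $E_0=\hbar^2k_0^2/2m$ and $y=\sqrt{E^2-\Delta^2}/E_0$. Equation (3) becomes

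$$n_*=\frac{k_0^3}{3\pi^2}\int_\Delta^\infty dE\,(-f')\left[(1+y)^{3/2}+(1-y)_+^{3/2}\right].$$

The bracket is at most $2+y^2$. Integrating by parts and using $f\le e^{-E/T}$ gives

$$n_*\le2n\left(\frac{k_0}{k_F}\right)^3e^{-\Delta/T}\left[1+\frac{T(\Delta+T)}{E_0^2}\right].$$

For $T\le0.1\,\varepsilon_F$, this is below $1.7\,n\,e^{-\Delta/T}$, and hence below $2nf(\Delta)$.

The homogeneous rows of Table I use $T_c=0.17\varepsilon_F$. In the trap, $T_c=0.18E_F$, where $E_F$ is the global Fermi energy [6]. The zero-temperature column density is proportional to $\mu_0^2\xi^{-3/2}$, so $\mu_0=\xi^{3/4}E_F$. At the mid-plane, therefore, $\varepsilon_F=\xi^{-1/4}E_F$ and $\Delta\simeq0.60E_F$.

The choice of $N$ can be checked with Eq. (5). A low-lying CdGM state has a probability density decaying as $e^{-2\Delta r/\hbar v_F}\simeq e^{-k_Fr/2}$. Take $\eta_l=1$ for $|l|\le3/2$ and $\eta_l=e^{-(|l|-3/2)/2}$ beyond. This gives $\tfrac32\sum_l\eta_l\simeq10.6$, consistent with $N=11$.

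For phonons, the sound speed is $c=v_F\sqrt{\xi/3}$ and $n_*/n=3\zeta(3)(T/\hbar ck_F)^3$. This equals $1.34\times10^{-3}$ at the mid-plane at $0.36\,T_c$. Their thermal wave number is about $0.2k_F$, so $N=6$ covers the same radius with a margin. Adding both species gives $D_c/\kappa\rho\le0.0064$. Landau's formula gives $\rho_n/\rho\simeq0.0016$ for the same parameters.

### Integration along the vortex line

The local chemical potential is $\mu_0-m\omega_z^2z^2/2$. Changing variables to $x=\mu/T$ gives

$$Z_{\rm col}=\hbar\lambda^{-3}\sqrt{\frac{2T}{m\omega_z^2}}\;I(X),\qquad \lambda=\sqrt{\frac{2\pi\hbar^2}{mT}}.$$

The total column density is $mE_F^2/(2\pi\hbar^3\omega_z)$. Dividing $Z_{\rm col}$ by $\pi\hbar$ times this density gives Eq. (9).

To take the low-temperature limit, we assume that $g$ is bounded near the transition and that $N$ stays bounded as $T\to0$. We also use the established low-temperature result that the flow field produces a transverse coefficient $-\kappa\rho_n$ and a smaller drag [2,7,8], so that $Z_{\rm out}=O(\kappa\rho_n)$.

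At large $x$, phonons give $n_*\lambda^3=O(x^{-3/2})$ and $\rho_n\lambda^3/m=O(x^{-5/2})$. The gapped branch is exponentially small. Equation (4) therefore implies $|g(x)|\le Cx^{-3/2}$ for some constant $C$. Now write

$$\sqrt X\,I(X)=\int_{x_c}^Xg(x)\,(1-x/X)^{-1/2}\,dx .$$

The range $x>X/2$ contributes $O(X^{-1/2})$. On $x<X/2$, the kernel is at most $\sqrt2$ and tends pointwise to 1. Dominated convergence gives $\sqrt X\,I(X)\to\int_{x_c}^\infty g\,dx$.

In the same limit, $X\simeq\xi^{3/4}T_F/T$ and the column superfluid fraction tends to 1. Equation (2) reduces to $\alpha-i\alpha'\simeq Z_{\rm col}/\kappa\rho_{\rm col}$, which proves Eq. (10).

## References

1. H. E. Hall and W. F. Vinen, Proc. R. Soc. A **238**, 215 (1956).
2. E. B. Sonin, *Dynamics of Quantised Vortices in Superfluids* (Cambridge University Press, 2016).
3. A. P. Finne *et al.*, Nature **424**, 1022 (2003).
4. C. Caroli, P. G. de Gennes, and J. Matricon, Phys. Lett. **9**, 307 (1964).
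5. N. B. Kopnin and M. M. Salomaa, Phys. Rev. B **44**, 9667 (1991); N. B. Kopnin, Rep. Prog. Phys. **65**, 1633 (2002).
6. N. Grani *et al.*, Nat. Commun. **16**, 10245 (2025). Numerical values are quoted from arXiv:2503.21628.
7. E. M. Lifshitz and L. P. Pitaevskii, Sov. Phys. JETP **6**, 418 (1958); L. P. Pitaevskii, *ibid.* **8**, 888 (1959); S. V. Iordanskii, *ibid.* **22**, 160 (1966).
8. R. M. Cleary, Phys. Rev. **175**, 587 (1968); E. B. Sonin, Phys. Rev. B **55**, 485 (1997); **87**, 134515 (2013).
9. A. Barresi, A. Boulet, P. Magierski, and G. Wlazłowski, Phys. Rev. Lett. **130**, 043001 (2023).
10. A. Levchenko, arXiv:2611.31371.
11. Z. Mehdi, J. J. Hope, S. S. Szigeti, and A. S. Bradley, arXiv:2205.04065; N. A. Krause and A. S. Bradley, arXiv:2612.32175.
12. Yu. V. Sharvin, Sov. Phys. JETP **21**, 655 (1965).
13. R. Sensarma, M. Randeria, and T.-L. Ho, Phys. Rev. Lett. **96**, 090403 (2006).
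14. M. J. H. Ku, A. T. Sommer, L. W. Cheuk, and M. W. Zwierlein, Science **335**, 563 (2012).
15. S. Giorgini, L. P. Pitaevskii, and S. Stringari, J. Low Temp. Phys. **109**, 309 (1997).
16. T.-L. Ho and Q. Zhou, Nat. Phys. **6**, 131 (2010).
17. A. Mkrtchyan *et al.*, arXiv:2611.05017.
18. A. Bruch, C. Lewenkopf, and F. von Oppen, Phys. Rev. Lett. **120**, 107701 (2018).
19. K. Kraus, Ann. Phys. (N.Y.) **64**, 311 (1971).
20. I. J. Schoenberg, Am. Math. Monthly **57**, 390 (1950).
21. J. Carlson and S. Reddy, Phys. Rev. Lett. **95**, 060401 (2005); R. Haussmann, M. Punk, and W. Zwerger, Phys. Rev. A **80**, 063612 (2009).
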